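\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title[A short proof for paths of length five]
{A short proof that highly connected graphs \\ decompose into paths of length five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Bar\'at and Thomassen (2006), now a theorem, says that a graph of sufficiently high edge-connectivity can be decomposed into copies of a given tree $T$ whenever its size is a multiple of the size of $T$. Botler, Mota, Oshiro and Wakabayashi settled the case of the path of length~$5$, and showed that edge-connectivity $48$ is enough in bipartite graphs. We give a short proof of both results, with the constants $46$ for bipartite graphs and $340$ for arbitrary graphs. It uses only Euler tours, the tree packing theorem and the parity form of Tutte's $f$-factor theorem.
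\end{abstract}

\maketitle

\section{Introduction}

To \emph{decompose} a graph $G$ is to split its edge set among subgraphs of $G$. When all these subgraphs are copies of one graph $H$, they form an \emph{$H$-decomposition}. For connected $H$ with three or more edges, the existence of an $H$-decomposition is an NP-complete question~\cite{DoTa97}. For trees, Bar\'at and Thomassen~\cite{BaTh06} predicted that high edge-connectivity leaves divisibility as the only obstacle.

\begin{conjecture}\label{conj:dec}
Given a tree $T$, one can find $k_T$ such that all $k_T$-edge-connected graphs whose size is a multiple of $|E(T)|$ have a $T$-decomposition.
\end{conjecture}

The first cases, among them the paths of length $3$ and of length $2^r$, are due to Thomassen~\cite{Th08a,Th08b,Th13}. Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW5} proved the conjecture for $P_5$, the path with five edges. They showed that edge-connectivity $48$ suffices for bipartite graphs, and then applied a reduction to the bipartite case due to Bar\'at and Gerbner~\cite{BaGe14} and to Thomassen~\cite{Th13b}, which yields $k_{P_5}\le 4\cdot48+16\cdot 5^{31}$. Their proof uses the theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} on orientations modulo $k$ (a strong form of the weak $3$-flow conjecture), Nash-Williams' detachment theorem, Mader's lifting theorem, two theorems on factors of regular graphs, and two separate switching arguments.

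Several other proofs are now known. The same authors extended their method to all paths~\cite{BMOW}. Merker~\cite{Me17} found an approach to trees of small diameter that also covers $P_5$, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT17} built on it to prove the whole conjecture (see~\cite{Ha22} for better bounds). All of these rest on orientations modulo $k$. The proofs for paths by Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT19} and by Klimo\v{s}ov\'a and Thomass\'e~\cite{KlTh19} do not, but they are long, rely on probabilistic tools, and need a very large minimum degree.

In this paper we prove that a graph whose size is a multiple of $5$ has a $P_5$-decomposition if it is $340$-edge-connected, or if it is bipartite and $46$-edge-connected. The argument is elementary. It needs no orientations modulo $k$, no detachments or liftings, no probability, and not the reduction of~\cite{BaGe14,Th13b}.

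The proof has two steps. We first remove some trails of length $5$ so that what remains is Eulerian, and cut an Euler tour of the remainder into more such trails. The point is that the removed bipartite subgraph needs degrees divisible by $5$ on one side only, and prescribed parities on the other. A parity factor provides this, and the Euler tour absorbs all other remainders modulo $5$. We then turn the trails into paths, one position at a time, with a single switching lemma that is valid in all graphs.

Several ingredients come from earlier work. Making a graph Eulerian and cutting a tour is the strategy of~\cite{BHLT19}. The shape of the trails in Lemma~\ref{lem:trails} comes from~\cite{BMOW5}. Hasanvand obtained the underlying factorization, with lower bounds on the degrees, in~\cite[Section~3.1]{Ha22}, and Lemma~\ref{lem:round} is a weighted variant of his~\cite[Theorem~5.5]{Ha19}, proved in the same way. The switch in Lemma~\ref{lem:switch}, a P\'osa rotation followed by an exchange of end edges, is the one used in~\cite[Section~4]{BMOW5} and in the Disentangling Lemma of~\cite{BMOW}, where it is traced to Kouider and Lonc~\cite{KoLo99}. What we add is the use of a one-sided parity factor in place of the orientation theorem, and a form of the switching argument that works at one end of the trails only. This form has a short termination proof and does not require $G$ to be bipartite.

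Section~\ref{sec:def} fixes the notation and collects the classical tools. Section~\ref{sec:trails} constructs the trails to be removed, and Section~\ref{sec:main} contains the switching lemma and the proof of the main theorem. Section~\ref{sec:concluding} has some final comments.

\section{Notation and auxiliary results}\label{sec:def}

Graphs are finite and simple, and have at least two vertices. We write $H=(A\cup B,E)$ for a bipartite graph with classes $A$ and $B$, and $e(S,T)$ for the number of edges between disjoint vertex sets $S$ and $T$.

A \emph{$k$-trail} is a sequence $v_0v_1\cdots v_k$ of vertices such that the pairs $v_{i-1}v_i$ are distinct edges. It is a \emph{$k$-path} if its vertices are distinct. Trails have a direction: $v_i$ is in \emph{position} $i$, the vertex $v_k$ is the \emph{last} one, and $v_{k-1}$ is the \emph{penultimate} one. If $P$ is a trail, then $Pu$ is obtained by appending the vertex $u$.

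\subsection{Parity factors}

The following theorem is what Tutte's $f$-factor theorem~\cite{Tu52} says after $(f(v)-g(v))/2$ loops are added at each vertex $v$.

\begin{theorem}[Lov\'asz~\cite{Lo72}]\label{thm:lovasz}
Let $H$ be a graph and let $g,f\colon V(H)\to\mathbb{Z}$ satisfy $0\le g(v)\le f(v)$ and $g(v)\equiv f(v)\pmod 2$ for all $v$. Then $H$ has a spanning subgraph $F$ with $g(v)\le d_F(v)\le f(v)$ and $d_F(v)\equiv f(v)\pmod 2$ for all $v$ if and only if, for all disjoint $S,T\subseteq V(H)$,
\begin{equation}\label{eq:lovasz}
\sum_{v\in S}f(v)+\sum_{v\in T}\bigl(d_H(v)-g(v)\bigr)\ \ge\ e(S,T)+h(S,T),
\end{equation}
where $h(S,T)$ counts the components $C$ of $H-(S\cup T)$ for which $\sum_{v\in V(C)}f(v)+e(V(C),T)$ is odd.
\end{theorem}

We use it only through the next lemma. Given weights $w(e)$ on the edges, let $w(v)$ be the total weight of the edges at $v$.

\begin{lemma}\label{lem:round}
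Let $H=(A\cup B,E)$ be a $\lambda$-edge-connected bipartite graph, $\lambda\ge2$, and let $f\colon V(H)\to\mathbb{Z}$ have even sum. Suppose that some $w\colon E\to[1/\lambda,\,1-1/\lambda]$ satisfies $w(a)=f(a)$ for $a\in A$ and $w(b)\le f(b)$ for $b\in B$. Then $H$ has a spanning subgraph $F$ such that $d_F(a)=f(a)$ for $a\in A$, while $d_F(b)\le f(b)$ and $d_F(b)\equiv f(b)\pmod2$ for $b\in B$.
\end{lemma}

\begin{proof}
Put $g=f$ on $A$, and for $b\in B$ let $g(b)\in\{0,1\}$ have the parity of $f(b)$. As $w(b)\ge d_H(b)/\lambda\ge1$, we have $0\le g(v)\le w(v)\le f(v)$ for all $v$. We check~\eqref{eq:lovasz}. If $S\cup T=\emptyset$, both sides vanish, because $H$ is connected and $f$ has even sum. Otherwise, the left side is at least
\[
\sum_{v\in S}\sum_{e\ni v}w(e)+\sum_{v\in T}\sum_{e\ni v}\bigl(1-w(e)\bigr).
\]
An edge between $S$ and $T$ contributes $1$ to this sum. Each component of $H-(S\cup T)$ sends at least $\lambda$ edges to $S\cup T$, and each of them contributes at least $1/\lambda$. Hence the sum is at least $e(S,T)+h(S,T)$.
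\end{proof}

\subsection{Spanning subgraphs of highly connected graphs}

A union of $m$ edge-disjoint spanning trees is $m$-edge-connected. In the other direction we have the tree packing theorem.

\begin{theorem}[Nash-Williams~\cite{Na61}; Tutte~\cite{Tu61}]\label{thm:trees}
Every $2m$-edge-connected graph has $m$ edge-disjoint spanning trees.
\end{theorem}

\begin{lemma}[Thomassen~\cite{Th08b}]\label{lem:cut}
Every $2m$-edge-connected graph has an $m$-edge-connected spanning bipartite subgraph.
\end{lemma}

\begin{proof}
Take the edges of a maximum cut. They include at least half of the edges leaving any vertex set $U$, since otherwise moving each vertex of $U$ to the opposite side would enlarge the cut.
\end{proof}

\section{Trails with prescribed parities}\label{sec:trails}

In this section we find, in a bipartite graph with many edge-disjoint spanning trees, a union of $5$-trails whose vertices of odd degree are given in advance. We apply Lemma~\ref{lem:round} once to choose the subgraph, and twice more to divide it into trails.

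\subsection{Choosing the subgraph}

\begin{lemma}\label{lem:subgraph}
Let $r\ge1$, let $H=(A\cup B,E)$ be a bipartite graph with $r+12$ edge-disjoint spanning trees, and let $O\subseteq V(H)$ have even size. Then $H$ has an $r$-edge-connected spanning subgraph $X$ such that $O$ is the set of vertices of odd degree in $X$, and $5$ divides $d_X(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $K$ be the union of $r$ of the trees and $L$ the union of the other twelve. Let $\chi$ be the indicator function of $O$. For $a\in A$, the interval $[d_L(a)/12,\,11d_L(a)/12]$ has length at least $10$, so it contains an integer $f(a)$ with
\[
d_K(a)+f(a)\equiv5\chi(a)\pmod{10}.
\]
For $b\in B$, choose $f(b)\in\{d_L(b),d_L(b)+1\}$ with $d_K(b)+f(b)\equiv\chi(b)\pmod2$. The sum of $f$ has the parity of $|O|+2|E(K)|$, so it is even. Apply Lemma~\ref{lem:round} to $L$, with $\lambda=12$ and $w(ab)=f(a)/d_L(a)$ for each edge $ab$ with $a\in A$. If $F$ is the resulting subgraph, then $X=K\cup F$ is as required.
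\end{proof}

\subsection{Dividing it into trails}

\begin{lemma}\label{lem:trails}
Let $c\ge1$, and let $X=(A\cup B,E)$ be a $5c$-edge-connected bipartite graph in which $5$ divides $d_X(a)$ for all $a\in A$. Then $X$ can be decomposed into $5$-trails starting in $A$, so that each vertex of $A$ occurs at least $c$ times in position $2$ and at least $c$ times in position $4$, and each vertex of $B$ occurs at least $c$ times in position $3$.
\end{lemma}

\begin{proof}
Write $d_X(a)=5s(a)$ for $a\in A$, and note that $s(a)\ge c$. Apply Lemma~\ref{lem:round} to $X$ with
\[
\lambda=5,\qquad w=1/5,\qquad f(a)=s(a),\qquad f(b)=d_X(b)-4c.
\]
This is allowed, as $d_X(b)\ge5c$ gives $f(b)\ge d_X(b)/5$, and the sum of $f$ is the even number $6(|E|/5)-4c|B|$. Call the resulting subgraph $M$, and let $Z=X-E(M)$. All degrees in $Z$ are even, $d_Z(a)=4s(a)$ for $a\in A$, and $d_Z(b)\ge4c$ for $b\in B$.

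In particular, each component of $Z$ is $2$-edge-connected. Apply Lemma~\ref{lem:round} to each of them with
\[
\lambda=2,\qquad w=1/2,\qquad f(a)=2s(a),\qquad f(b)=d_Z(b)-2c.
\]
Here all values of $f$ are even and $f(b)\ge d_Z(b)/2$. Let $F_1$ be the union of the resulting subgraphs, and let $F_2=Z-E(F_1)$. In both $F_1$ and $F_2$ all degrees are even and each $a\in A$ has degree $2s(a)$. Moreover, $d_{F_2}(b)\ge2c$ for $b\in B$.

For $i=1,2$, orient $F_i$ so that each indegree equals the corresponding outdegree, and pair the entering edges with the leaving edges at every vertex of $B$. This decomposes $F_i$ into $2$-paths, of which $s(a)$ start and $s(a)$ end at each $a\in A$. Since also $d_M(a)=s(a)$, we can join all the pieces into $5$-trails, each consisting of a $2$-path of $F_1$, then a $2$-path of $F_2$, then an edge of $M$. Each $a\in A$ occurs $s(a)$ times in position $2$ and $s(a)$ times in position $4$, and each $b\in B$ occurs $d_{F_2}(b)/2$ times in position $3$.
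\end{proof}

Taking $r=5c$ in Lemma~\ref{lem:subgraph}, we get the statement we need.

\begin{corollary}\label{cor:trails}
Let $c\ge 1$, let $H=(A\cup B,E)$ be a bipartite graph with $5c+12$ edge-disjoint spanning trees, and let $O\subseteq V(H)$ have even size. Then $H$ contains a family of edge-disjoint $5$-trails with the properties in Lemma~\ref{lem:trails}, whose union has $O$ as its set of vertices of odd degree.
\end{corollary}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a graph whose size is a multiple of $5$. Then $G$ has a $P_5$-decomposition in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is bipartite and $46$-edge-connected;
\item $G$ is $340$-edge-connected.
\end{enumerate}
\end{theorem}

We first show how to repair trails that fail to be paths only at their last vertex.

\begin{lemma}\label{lem:switch}
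Let $k\ge2$ and $q\ge1$, and let $G$ be a graph such that, for every $k$-path $v_0\cdots v_k$, the vertex $v_k$ has at most $q$ neighbors among $v_0,\ldots,v_{k-2}$. Let $W$ be either $V(G)$ or a class of a bipartition of $G$. Let $\T$ be a family of edge-disjoint $(k+1)$-trails, each consisting of a $k$-path that ends in $W$ and one more edge. If every vertex of $W$ is the penultimate vertex of at least $2q$ members of $\T$, then the union of $\T$ can be decomposed into $(k+1)$-paths having the same multiset of last vertices as $\T$.
\end{lemma}

\begin{proof}
Call a decomposition of the union of $\T$ into $(k+1)$-trails \emph{good} if
\begin{enumerate}[label=(\alph*)]
\item each member consists of a $k$-path that ends in $W$ and one more edge;
\item its multiset of last vertices is that of $\T$;
\item every $y\in W$ is the penultimate vertex of at least $q$ members that are paths.
\end{enumerate}
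A good decomposition exists. Indeed, for each $y\in W$, detach the last edges of the members of $\T$ with penultimate vertex $y$, and hand them back to the resulting $k$-paths one at a time. For any one of these $k$-paths, at most $q$ of the detached edges lead from $y$ back into it. So, as long as more than $q$ edges remain, the next $k$-path can be extended to a path. This happens at least $q$ times, and the remaining edges are handed back arbitrarily.

Let $\D$ be a good decomposition with as few non-paths as possible, and suppose that $T=v_0\cdots v_kx\in\D$ is not a path. Then $x=v_j$ for some $j\le k-2$. Put $y=v_{j+1}$ and
\[
P=v_0\cdots v_j\,v_k\,v_{k-1}\cdots v_{j+1}.
\]
This is a $k$-path that ends at $y$ and uses all edges of $T$ except $xy$. Since $y$ and $v_k$ are both adjacent to $x$, we have $y\in W$.

By (c), there are $q$ paths in $\D$ with penultimate vertex $y$. They are edge-disjoint from each other and from $T$, so their last vertices are $q$ distinct neighbors of $y$, none equal to $x$ or $v_{j+2}$. On the other hand, $y$ has at most $q$ neighbors on $P$ besides its predecessor $v_{j+2}$, and $x$ is one of them. Hence one of the $q$ paths, say $Qu$, has its last vertex $u$ outside $P$. We now \emph{switch at $y$}:
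\[
\text{replace}\quad T \text{ and } Qu\quad\text{by}\quad Pu \text{ and } Qx.
\]
The new decomposition satisfies (a) and (b). It also satisfies (c), because $Pu$, like $Qu$, is a path with penultimate vertex $y$. By minimality, $Qx$ is not a path. The number of non-paths is thus unchanged, and we can repeat the argument with $Qx$ in place of $T$, indefinitely.

This produces non-paths $T_0=T,T_1,T_2,\ldots$, all with last vertex $x$. Let $y_i$ be the penultimate vertex of $T_i$. For $i\ge1$, the $i$th switch takes place at $y_i$. It removes the edge $xy_i$, which is not the last edge, from $T_{i-1}$, and it creates $T_i$ and a path $R_i$. The path $R_i$ contains $xy_{i-1}$ and has penultimate vertex $y_i$.

We claim that $y_0,y_1,\ldots$ are distinct. Suppose that $y_0,\ldots,y_i$ are. A path is changed only by a switch at its penultimate vertex, so $R_1,\ldots,R_i$ are all intact after the $i$th switch. Thus $T_i$ contains none of $xy_0,\ldots,xy_{i-1}$. As $xy_{i+1}$ is an edge of $T_i$ other than its last edge $xy_i$, we get $y_{i+1}\notin\{y_0,\ldots,y_i\}$. This proves the claim, which contradicts the finiteness of $G$. Hence all members of $\D$ are paths.
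\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O$ be the set of vertices of odd degree in $G$. We begin by choosing a spanning tree $Y$, and a family $\T$ of edge-disjoint $5$-trails in $G-E(Y)$ whose union also has $O$ as its set of vertices of odd degree.

\smallskip
\noindent\textbf{Case (i).} Let $A$ and $B$ be the classes of $G$, and put $q=1$, $W_2=W_4=A$ and $W_3=B$. By Theorem~\ref{thm:trees}, $G$ has $23$ edge-disjoint spanning trees. Let $Y$ be one of them, and obtain $\T$ by applying Corollary~\ref{cor:trails} to the union of the other $22$, with $c=2$ and the set~$O$.

\smallskip
\noindent\textbf{Case (ii).} Put $q=3$ and $W_2=W_3=W_4=V(G)$. By Lemma~\ref{lem:cut} and Theorem~\ref{thm:trees}, some spanning bipartite subgraph of $G$, with classes $A$ and $B$, has $85$ edge-disjoint spanning trees. Let $Y$ be one of them, and divide the others into two groups of $42$. Apply Corollary~\ref{cor:trails} with $c=6$ to the first group and the set $O$. Apply it again with $c=6$ to the second group and the empty set, with the roles of $A$ and $B$ exchanged. Let $\T$ consist of both families.

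\smallskip
In both cases, deleting the edges of $\T$ from $G$ leaves a graph with even degrees. This graph is connected, as it contains $Y$, and its size is a multiple of $5$. Cut an Euler tour of it into $5$-trails and add them to $\T$. In case (i), each new trail has one end in $A$, and we direct it so that it starts there. We obtain a decomposition of $G$ into $5$-trails such that, for $k=2,3,4$,
\begin{enumerate}[label=$(*_k)$]
\item only vertices of $W_k$ occur in position $k$, and each of them does so at least $2q$ times.
\end{enumerate}
Also, if $v_0\cdots v_k$ is a path with $k\le4$, then $v_k$ has at most $q$ neighbors among $v_0,\ldots,v_{k-2}$. Indeed, there are at most three such vertices, and in case (i) only $v_{k-3}$ can be a neighbor.

As $G$ is simple, the first two edges of each trail form a path. For $k=2,3,4$ in turn, suppose that the first $k$ edges of each trail form a path. Cut every trail at position $k+1$. By $(*_k)$, Lemma~\ref{lem:switch} applies to the initial parts with $W=W_k$, and replaces them by $(k+1)$-paths with the same multiset of last vertices. We can therefore attach the final parts again. Now the first $k+1$ edges of each trail form a path. The number of occurrences of each vertex in each position $i>k$ has not changed, so the conditions $(*_i)$ with $k<i\le4$ still hold. After the step $k=4$, all the trails are paths.
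\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We chose the constants $46$ and $340$ to keep the proof short, and do not expect them to be best possible. The length $5$ plays no role in Lemma~\ref{lem:switch}, whose first hypothesis holds in every graph with $q=k-1$. Thus the last paragraph of the proof of Theorem~\ref{thm:main} shows the following for every $\ell$: if a graph has a decomposition into $\ell$-trails in which each vertex occurs at least $2k-2$ times in position $k$, for $2\le k\le\ell-1$, then it has a decomposition into paths of length $\ell$. The Euler tour, in contrast, is specific to paths, and we do not know how to avoid orientations modulo $k$ for trees with a vertex of degree three or more.

\begin{thebibliography}{99}

\bibitem{BaGe14} J.~Bar\'at and D.~Gerbner, \emph{Edge-decomposition of graphs into copies of a tree with four edges}, Electron. J. Combin. \textbf{21} (2014), \#P1.55.

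\bibitem{BaTh06} J.~Bar\'at and C.~Thomassen, \emph{Claw-decompositions and Tutte-orientations}, J. Graph Theory \textbf{52} (2006), 135--146.

\bibitem{BHLMT17} J.~Bensmail, A.~Harutyunyan, T.-N.~Le, M.~Merker and S.~Thomass\'e, \emph{A proof of the Bar\'at--Thomassen conjecture}, J. Combin. Theory Ser. B \textbf{124} (2017), 39--55.

\bibitem{BHLT19} J.~Bensmail, A.~Harutyunyan, T.-N.~Le and S.~Thomass\'e, \emph{Edge-partitioning a graph into paths: beyond the Bar\'at--Thomassen conjecture}, Combinatorica \textbf{39} (2019), 239--263.

\bibitem{BMOW5} F.~Botler, G.~O.~Mota, M.~T.~I.~Oshiro and Y.~Wakabayashi, \emph{Decomposing highly connected graphs into paths of length five}, Discrete Appl. Math. \textbf{245} (2018), 128--138; arXiv:1505.04309.

\bibitem{BMOW} F.~Botler, G.~O.~Mota, M.~T.~I.~Oshiro and Y.~Wakabayashi, \emph{Decomposing highly edge-connected graphs into paths of any given length}, J. Combin. Theory Ser. B \textbf{122} (2017), 508--542.

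\bibitem{DoTa97} D.~Dor and M.~Tarsi, \emph{Graph decomposition is NP-complete: a complete proof of Holyer's conjecture}, SIAM J. Comput. \textbf{26} (1997), 1166--1187.

\bibitem{Ha19} M.~Hasanvand, \emph{Equitable factorizations of edge-connected graphs}, arXiv:1906.04325.

\bibitem{Ha22} M.~Hasanvand, \emph{Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$}, arXiv:2205.10871.

\bibitem{KlTh19} T.~Klimo\v{s}ov\'a and S.~Thomass\'e, \emph{Edge-partitioning 3-edge-connected graphs into paths}, arXiv:1907.11600.

\bibitem{KoLo99} M.~Kouider and Z.~Lonc, \emph{Path decompositions and perfect path double covers}, Australas. J. Combin. \textbf{19} (1999), 261--274.

\bibitem{Lo72} L.~Lov\'asz, \emph{The factorization of graphs.~II}, Acta Math. Acad. Sci. Hungar. \textbf{23} (1972), 223--246.

\bibitem{LTWZ13} L.~M.~Lov\'asz, C.~Thomassen, Y.~Wu and C.-Q.~Zhang, \emph{Nowhere-zero 3-flows and modulo $k$-orientations}, J. Combin. Theory Ser. B \textbf{103} (2013), 587--598.

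\bibitem{Me17} M.~Merker, \emph{Decomposing highly edge-connected graphs into homomorphic copies of a fixed tree}, J. Combin. Theory Ser. B \textbf{122} (2017), 91--108.

\bibitem{Na61} C.~St.~J.~A.~Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs}, J. London Math. Soc. \textbf{36} (1961), 445--450.

\bibitem{Th08a} C.~Thomassen, \emph{Decompositions of highly connected graphs into paths of length 3}, J. Graph Theory \textbf{58} (2008), 286--292.

\bibitem{Th08b} C.~Thomassen, \emph{Edge-decompositions of highly connected graphs into paths}, Abh. Math. Semin. Univ. Hambg. \textbf{78} (2008), 17--26.

\bibitem{Th13} C.~Thomassen, \emph{Decomposing graphs into paths of fixed length}, Combinatorica \textbf{33} (2013), 97--123.

\bibitem{Th13b} C.~Thomassen, \emph{Decomposing a graph into bistars}, J. Combin. Theory Ser. B \textbf{103} (2013), 504--508.

\bibitem{Tu52} W.~T.~Tutte, \emph{The factors of graphs}, Canad. J. Math. \textbf{4} (1952), 314--328.

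\bibitem{Tu61} W.~T.~Tutte, \emph{On the problem of decomposing a graph into $n$ connected factors}, J. London Math. Soc. \textbf{36} (1961), 221--230.

\end{thebibliography}

\end{document}
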